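\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\Alt}{Alt}

\title[Simple overgroups of cubulated groups]{Simple overgroups of cubulated and a-T-menable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

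\begin{document}

\begin{abstract}
Every countable group that acts properly on a CAT(0) cube complex embeds in a finitely generated simple group that also does so. The same holds for the Haagerup property.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Hall, Gorjushkin and Schupp embedded every countable group in a finitely generated simple group \cite{Hall,Gorjushkin,Schupp}. Their theorem leaves open whether a proper action of the given group can survive the embedding.

A group is \emph{properly cubulated} if it acts on a CAT(0) cube complex so that, for each vertex $x$ and each $R$, only finitely many elements move $x$ a distance at most $R$. The complex need not be finite-dimensional or locally finite. A group has the \emph{Haagerup property}, or is \emph{a-T-menable}, if it has an isometric action on a Hilbert space that is proper in the same sense. Both properties pass to subgroups.

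We prove that simplicity and finite generation impose no further restriction on subgroups:

\begin{thm}[Simple overgroups]\label{thm:intro}
Let $G$ be a countable group.
\begin{enumerate}
\item If $G$ is properly cubulated, then $G$ embeds in a finitely generated simple group that is properly cubulated.
\item If $G$ has the Haagerup property, then $G$ embeds in a finitely generated simple group with the Haagerup property.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:wp}
If $G$ is finitely generated and has solvable word problem, then the simple group can be chosen to have solvable word problem. This is proved in Section~\ref{sec:proofs}.
\end{rem}

\begin{cor}\label{cor:intro}\
\begin{enumerate}
\item A single finitely generated, simple, properly cubulated group contains every group that acts properly and cocompactly on a CAT(0) cube complex.
\item A single finitely generated simple group with the Haagerup property contains every finitely presented group with the Haagerup property.
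\item There is a finitely generated, simple, properly cubulated group that is not exact.
\end{enumerate}
\end{cor}

One cannot ask for a finitely presented overgroup in Theorem~\ref{thm:intro}. Indeed, there are uncountably many finitely generated properly cubulated groups \cite{AO}, and only countably many of them embed in finitely presented groups. Our method does not answer the following.

\begin{question}
Does every finitely generated properly cubulated group with solvable word problem embed in a finitely presented simple group that is properly cubulated?
\end{question}

We treat the two parts of Theorem~\ref{thm:intro} together, using \emph{wall structures} (Definition~\ref{defn:walls}). These are measured families of walls, and the cubical case is that of a counting measure. A wall structure on $G$ gives each element a length $|g|$. We extend the walls twice, first to a small-cancellation quotient of a free product, and then to a group of almost automorphisms of an infinite-valence forest:

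\begin{center}
$G$ has a proper wall structure\\
$\Downarrow$\\
$G$ lies in a finitely generated perfect group $H$ with a proper wall structure\\
$\Downarrow$\\
$H$ lies in a finitely generated simple group $S$ with a proper wall structure.
\end{center}

\medskip
The precise result, which implies Theorem~\ref{thm:intro}, is the following.

\begin{thm}[Theorems~\ref{thm:perfect} and~\ref{thm:simple}]\label{thm:main}
Let $G$ be a countable group with a proper wall structure. Then $G$ embeds in a finitely generated simple group $S$ with a proper wall structure, such that $|g|_S=4|g|+4$ for each nontrivial $g\in G$. If the structure on $G$ is discrete, then so is the structure on $S$.
\end{thm}

\subsection*{Organization}
Section~\ref{sec:walls} fixes our conventions on walls and cube complexes. In Section~\ref{sec:quotient} we define $H$ and a polygonal complex on which it acts. In Section~\ref{sec:extend} we extend the walls of $G$ across this complex, and in Section~\ref{sec:proper} we prove that the result is proper. In Section~\ref{sec:simple} we construct $S$, and in Section~\ref{sec:cubulating} we give it walls. Section~\ref{sec:proofs} deduces the statements above.

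\subsection*{Related work}
Embeddings in finitely generated simple groups can be made to preserve solvability of the word problem \cite{Thompson}, the word metric up to quasi-isometry \cite{BZ}, left-orderability \cite{DS}, and dimension \cite{FFS}. Kionke and Schesler preserve amenability for finitely generated residually finite groups \cite{KS}. A recent preprint embeds every finitely generated group with solvable word problem in a simple group of type $F_\infty$ \cite{OpenAI}. We know of no earlier construction that preserves proper cubulation or the Haagerup property in general, even for finitely generated groups. For instance, the groups of \cite{BZ} contain the Brin--Thompson group $2V$. This group has a distorted cyclic subgroup \cite{CallardSalo}, so it is not properly cubulated \cite{Haglund}.

Properly cubulated simple groups include Thompson's groups $T$ and $V$ \cite{Farley}, and the lattices of Burger--Mozes \cite{BM} and Amir--Lazarovich \cite{AL}. These are finitely presented, so together they contain only countably many finitely generated groups.

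The antipodal pairing of Section~\ref{sec:extend} is due to Wise \cite{Wise04}. It was adapted to finitely many relators over a free product in \cite{MS,JW}, and to infinitely many relators over a free group in \cite{AO}. We need infinitely many relators over a free product, and measured walls. The group of Section~\ref{sec:simple} is a topological full group of the kind studied in \cite{Matui,Nekrashevych}. It is close to the groups that Belk, Bleak, Matucci and Zaremsky obtain from the boundary of $H*\Z$ \cite{BBMZ}, and to the germ extensions of \cite{BHM}. Its walls combine Hughes's zipper action \cite{Hughes} with the lamplighter walls of Cornulier, Stalder and Valette \cite{CSV}.

\section{Walls and cube complexes}\label{sec:walls}

\subsection{Wall structures}
A \emph{wall} of a set is an unordered partition into two parts, one of which may be empty.

\begin{defn}[Wall structure]\label{defn:walls}
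A \emph{wall structure} on a countable group $G$ is a $\sigma$-finite standard measure space $(\W,\mu)$ with a measure-preserving $G$-action, together with an equivariant Borel map from $\W$ to the walls of $G$. We require that each $g\in G$ has finite \emph{length}
\[
|g|=\mu\{\omega\in\W:\ \omega\text{ separates }1\text{ and }g\}.
\]
The structure is \emph{proper} if $\{g:|g|\le R\}$ is finite for each $R$. It is \emph{discrete} if $\W$ is countable and $\mu$ is the counting measure.
\end{defn}

We have $|g^{-1}|=|g|$ and $|gg'|\le|g|+|g'|$. Lengths add under disjoint union of wall structures, and a wall structure restricts to any subgroup. We ignore null sets throughout.

\begin{prop}\label{prop:dictionary}
Let $G$ be a countable group.
\begin{enumerate}
\item $G$ is properly cubulated if and only if it has a proper discrete wall structure \cite{Sageev,Nica,CN}. See \cite{Cornulier} for walls with multiplicity.
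\item $G$ has the Haagerup property if and only if it has a proper wall structure \cite{RS,CMV}. See also \cite[Sec~2]{CSV}.
\end{enumerate}
\end{prop}

\subsection{Directions}
Geodesics in a CAT(0) cube complex will be geodesics of its $1$-skeleton. For vertices $c,z$, let $N_c(z)$ be the set of edges at $c$ whose dual hyperplanes separate $c$ from $z$. We use the following standard consequences of the median property. See \cite{WiseBook} for background.

\begin{lem}\label{lem:directions}
Let $c,x,y,z$ be vertices of a CAT(0) cube complex.
\begin{enumerate}
\item\label{d:clique} The edges of $N_c(z)$ span a cube, and $N_c(z)\ne\emptyset$ when $z\ne c$.
\item\label{d:between} If $N_c(x)\cap N_c(y)=\emptyset$, then $c$ lies on a geodesic from $x$ to $y$, and so $N_x(c)\subseteq N_x(y)$.
\item\label{d:convex} If $z$ lies on a geodesic from $x$ to $y$, then $N_c(z)\subseteq N_c(x)\cup N_c(y)$.
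\item\label{d:gate} If a convex subcomplex $K$ does not contain $c$, then some edge lies in $N_c(z)$ for all vertices $z\in K$.
\end{enumerate}
\end{lem}

\section{A small-cancellation quotient}\label{sec:quotient}

Sections~\ref{sec:quotient}--\ref{sec:proper} are devoted to the following.

\begin{thm}\label{thm:perfect}
Let $G$ be a countable group with a proper wall structure. Then $G$ embeds in an infinite, finitely generated, perfect group $H$ with a proper wall structure, such that $|g|_H=2|g|+2$ for each nontrivial $g\in G$. If the structure on $G$ is discrete, then so is the structure on $H$.
\end{thm}

\subsection{The group}
Replacing $G$ by $G\times\Z$, we may assume that $G$ is infinite. Let $A=\Alt(5)*\Alt(5)$. This group is finitely generated and perfect, and its Bass--Serre tree gives it a proper discrete wall structure.

We normalize the structures on $G$ and $A$. In the discrete case, we replace each wall by two copies, so that all lengths are even. In the general case, we take the product of each measure space with the interval $[0,2]$, so that the measures have no atoms. In both cases lengths are doubled. Until the end of Section~\ref{sec:proper}, $|\cdot|$ denotes the doubled length.

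\begin{construction}\label{const:H}
List the elements of $G$ without repetition as $g_0=1,g_1,g_2,\dots$. Choose distinct elements $a_0=1,a_1,a_2,\dots$ of $A$ with $|a_i|>|g_i|$ for $i\ge1$.

Let $m=100$. Let $A_0=G$, and let $A_1,\dots,A_{m-1}$ be copies of $A$, with indices taken in $\Z/m$. Put $a_{0,i}=g_i$, and for $k\ne0$ let $a_{k,i}$ be the copy of $a_i$ in $A_k$. Define
\[
H=(A_0*\dots*A_{m-1})/\nclose{r_1,r_2,\dots},\qquad r_i=a_{0,i}\,a_{1,i}\cdots a_{m-1,i}.
\]
\end{construction}

\begin{lem}\label{lem:embeds}
Each $A_k$ embeds in $H$. The group $H$ is infinite, finitely generated and perfect.
\end{lem}

\begin{proof}
A complete syllable of a cyclic conjugate of $r_i^{\pm1}$, together with the factor containing the preceding syllable, determines $i$ and the sign. Thus every piece has length at most $2$, and the relators satisfy $C'(\frac1{30})$ over the free product. Such a quotient is injective on the factors \cite[Sec~V.9]{LS}. The relator $r_i$ expresses $g_i$ in terms of $A_1,\dots,A_{m-1}$. So $H$ is generated by these $m-1$ finitely generated perfect subgroups.
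\end{proof}

\subsection{The complex}
Let $X$ be the following $2$-complex. Its vertices of \emph{type} $k$ are the cosets $hA_k$. For $h\in H$ and $k\in\Z/m$, an edge $(h,k)$ joins $hA_k$ to $hA_{k+1}$. For $h\in H$ and $i\ge0$, a \emph{polygon of index $i$} is attached along the edges
\[
(h\,a_{0,i}\cdots a_{k,i},\ k),\qquad 0\le k<m.
\]
The group $H$ acts on $X$, and acts freely on the sets of edges and of polygons.

The edges at a vertex $v=hA_k$ are the $(g,k-1)$ and $(g,k)$ with $g\in hA_k$. For each such $g$ and each $i$, one corner of a polygon of index $i$ joins $(g,k-1)$ to $(ga_{k,i},k)$, and these are all the corners at $v$. Since the $a_{k,i}$ are distinct, the link of $v$ is a bipartite graph with no multiple edges.

Let $Y$ be the square complex obtained by joining the center of each polygon to the midpoints of its sides.

\begin{lem}\label{lem:cat0}
$Y$ is a CAT(0) square complex, and each polygon is a convex subcomplex.
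\end{lem}

\begin{proof}
Form the complex with only polygons of index $0$ for the free product $A_0*\dots*A_{m-1}$. It is a tree of polygons, and $\nclose{r_1,r_2,\dots}$ acts freely on it by Lemma~\ref{lem:embeds}. The quotient is the union of the polygons of index $0$ in $X$. The remaining polygons of $X$ kill the conjugates of the $r_i$, so $X$ is simply connected.

Every link in $Y$ is a bipartite graph with no multiple edges. We saw this for the vertices of $X$. At the midpoint of an edge the link is complete bipartite, and at a center it is an $m$-cycle. So $Y$ is CAT(0). A polygon is the union of all the squares containing its center, and is therefore convex.
\end{proof}

Let $P$ be a polygon with center $c$. We identify the edges of $Y$ at $c$ with the sides of $P$, and measure distances between sides in the cycle $\Z/m$. Write $N_P(z)=N_c(z)$. For $z\ne c$, this set is a single side or a pair of adjacent sides. If $v$ is a vertex of $X$ in $P$, then $N_P(v)$ consists of the two sides at $v$.

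\begin{lem}\label{lem:adjacent}
Let $P\ne P'$ be polygons containing a vertex $v$ of $X$, with centers $c,c'$. Then $N_P(c')$ contains a side of $P$ at $v$.
\end{lem}

\begin{proof}
The hyperplanes separating $v$ from $c$ are dual to the two edges of the corner of $P$ at $v$, and likewise for $c'$. These two pairs of edges are different. So some hyperplane separates $c$ from $v$ but not $v$ from $c'$. It separates $c$ from $c'$, and it is dual to an edge of $N_c(v)$.
\end{proof}

\subsection{Chains}
\begin{defn}[Chain]
A \emph{chain} from $v_0$ to $v_n$ is a sequence $v_0,P_1,v_1,\dots,P_n,v_n$ with $n\ge1$, where consecutive polygons are distinct, and $v_{t-1},v_t$ are vertices of $X$ at distance at least $49$ along $\partial P_t$.
\end{defn}

Note that each side of $P_t$ at $v_{t-1}$ is at distance at least $48$ from each side at $v_t$.

\begin{lem}\label{lem:chain}
For any chain, the following hold.
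\begin{enumerate}
\item\label{c:shadow} $N_{P_1}(v_n)$ contains a side of $P_1$ at $v_1$.
\item\label{c:first} $N_{v_0}(v_n)$ consists of the two edges of the corner of $P_1$ at $v_0$. In particular $v_n\ne v_0$, and $P_1$ is determined by $v_0$ and $v_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_t$ be the center of $P_t$. We prove \eqref{c:shadow} by induction on $n$, the case $n=1$ being clear. Let $n>1$. By induction $N_{P_2}(v_n)$ contains a side at $v_2$, and by Lemma~\ref{lem:adjacent} $N_{P_2}(c_1)$ contains a side at $v_1$. So these two sets are disjoint. Lemma~\ref{lem:directions}.\eqref{d:between} gives $N_{P_1}(c_2)\subseteq N_{P_1}(v_n)$, and $N_{P_1}(c_2)$ contains a side at $v_1$ by Lemma~\ref{lem:adjacent}.

By \eqref{c:shadow}, $N_{P_1}(v_0)$ and $N_{P_1}(v_n)$ are disjoint. Hence $N_{v_0}(c_1)\subseteq N_{v_0}(v_n)$. The first set is the corner of $P_1$, and the second has at most two elements. This proves \eqref{c:first}.
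\end{proof}

\section{Extending the walls}\label{sec:extend}

Let $\W_k$ be the normalized wall structure on $A_k$. The induced $H$-space $\bigsqcup_k H\times_{A_k}\W_k$ is a disjoint union of copies $\W_v$ of the $\W_k$, one for each vertex $v$ of $X$. We call the elements of $\W_v$ the \emph{local walls} at $v$.

A local wall at $v=hA_k$ partitions the coset $hA_k$. It thus partitions the edges at $v$, with $(g,k-1)$ and $(g,k)$ on the same side as $g$. It \emph{cuts} a corner at $v$ if it separates the two edges of that corner. The local walls cutting the corner of type $k$ in a polygon of index $i$ have measure $|a_{k,i}|$, which is at most $|a_i|$.

\begin{construction}[Antipodal pairing]\label{const:pairing}
Let $P$ be a polygon of index $i\ge1$, and let $L=|a_i|$. Take the sets of local walls cutting its corners, in the order of types $1,2,\dots,m-1,0$. Their measures are $L,\dots,L,|g_i|$. Identify them, preserving measure, with consecutive subintervals of $[0,\Lambda)$, where $\Lambda=(m-1)L+|g_i|$. In the discrete case we use only the integer points, and $\Lambda$ is even. \emph{Pair} $t$ with $t+\Lambda/2$ for $0\le t<\Lambda/2$.

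Make this choice for one polygon of each index, and extend it $H$-equivariantly. No local wall cuts a corner of a polygon of index $0$.

A \emph{global wall} is a class of the equivalence relation on local walls generated by the pairings in all polygons.
\end{construction}

Since $49L\le\Lambda/2\le50L$, paired local walls lie at vertices that are at distance $49$ or $50$ along $\partial P$.

\begin{lem}\label{lem:embedded}
Distinct members $\omega\in\W_v$ and $\omega'\in\W_{v'}$ of a global wall are joined by pairings along a chain from $v$ to $v'$. In particular $v\ne v'$, and $\omega$ cuts the corner at $v$ of a polygon that depends only on $v$ and $v'$.
\end{lem}

\begin{proof}
Take a shortest sequence of pairings from $\omega$ to $\omega'$. The pairing in each polygon is an involution, so consecutive polygons in this sequence are distinct. Now apply Lemma~\ref{lem:chain}.\eqref{c:first}.
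\end{proof}

We record a path in $X$ between midpoints of edges as a sequence
\[
e_0,v_1,e_1,\dots,v_D,e_D,
\]
where the vertex $v_t$ is an endpoint of both $e_{t-1}$ and $e_t$. A global wall $W$ \emph{crosses the path at $v_t$} if it has a member at $v_t$ that separates $e_{t-1}$ from $e_t$.

The parity of the number of crossings is unchanged by homotopy in the $1$-skeleton of $X$. The boundary of a polygon is crossed an even number of times, because the members of $W$ that cut its corners are paired. As $X$ is simply connected, the parity depends only on $e_0$ and $e_D$. Thus $W$ determines a wall of the set of edges of $X$. Restricting to the edges $(h,0)$ gives a wall of $H$.

\begin{lem}\label{lem:measure}
The global walls form a wall structure on $H$, which is discrete if the structure on $G$ is. For each $v$, the map from $\W_v$ to the global walls is injective and preserves measure.
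\end{lem}

\begin{proof}
Injectivity is part of Lemma~\ref{lem:embedded}. Enumerate the vertices of $X$, and represent each global wall by its member at the earliest vertex. These representatives form a Borel set of local walls, and we give the global walls its measure.

The equivalence relation is generated by countably many measure-preserving partial bijections. So any Borel set of local walls that meets each class at most once has the same measure as its set of classes. This applies to $\W_v$. It also applies to the $H$-translates of the set of representatives, so $H$ preserves the measure.

Given $h\in H$, choose a path from $e_0=(1,0)$ to $e_D=(h,0)$. Let $h_t\in H$ be the first coordinate of $e_t$. Then $s_t=h_{t-1}^{-1}h_t$ lies in one of the $A_k$, and
\begin{equation}\label{eq:syllables}
h=s_1\cdots s_D.
\end{equation}
The global walls crossing the path at $v_t$ form a Borel set of measure $|s_t|$. Hence those that separate $1$ from $h$ form a Borel set of finite measure.
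\end{proof}

Let $x$ be the midpoint of the edge $(1,0)$. The hyperplanes of $Y$ give a second wall structure on $H$, which is discrete. In it, the length of $h$ is the distance from $x$ to $hx$ in the $1$-skeleton of $Y$. We equip $H$ with the disjoint union of these two structures, and write $|h|_H$ for the resulting length.

\section{Properness}\label{sec:proper}

In this section we show that $|\cdot|_H$ is proper. A global wall may cross a path twice, and so contribute nothing to the distance between its ends. We show that this requires the path to go well across some polygon, and that the walls transverse to that polygon then do contribute.

Fix $h\ne1$ with $|h|_H\le R$, and let $y=hx$. Let $\gamma_0$ be a geodesic of $Y$ from $x$ to $y$. It has length at most $R$. Whenever $\gamma_0$ passes through the center of a polygon $P$, it enters from the midpoint of a side $s\in N_P(x)$ and leaves to the midpoint of a side $t\in N_P(y)$. Replace these two edges by a shortest arc of $\partial P$ between the two midpoints, called the \emph{detour} around $P$. We obtain a path $\gamma$ in $X$, which makes at most $mR$ visits to vertices of $X$.

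\begin{defn}[Deep polygon]
A polygon $P$ is \emph{deep} if $N_P(x)$ and $N_P(y)$ are at distance at least $20$.
\end{defn}

\begin{lem}\label{lem:outside}
Let $P$ be a polygon.
\begin{enumerate}
\item\label{o:near} Suppose $\gamma$ visits a vertex $v$ of $X$, and the visit is not part of a detour around $P$. Then each side in $N_P(v)$ is within distance $1$ of $N_P(x)\cup N_P(y)$.
\item\label{o:through} If $P$ is deep, then $\gamma_0$ passes through its center.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ lies on $\gamma_0$, then \eqref{o:near} follows from Lemma~\ref{lem:directions}.\eqref{d:convex}. Otherwise $v$ lies in a polygon $P'\ne P$ whose center $c'$ is on $\gamma_0$. By Lemma~\ref{lem:directions}.\eqref{d:gate}, some side lies in both $N_P(v)$ and $N_P(c')$. This side lies in $N_P(x)\cup N_P(y)$, and any other side in $N_P(v)$ is adjacent to it.

Suppose $P$ is deep and $\gamma_0$ misses its center. For each vertex $z$ of $\gamma_0$, the set $N_P(z)$ is nonempty and is contained in exactly one of $N_P(x)$ and $N_P(y)$. For consecutive vertices these sets differ by at most one element, so they intersect. Thus all of them lie in $N_P(x)$, which is absurd for $z=y$.
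\end{proof}

\begin{lem}\label{lem:isdeep}
If a chain joins two vertices of $\gamma$, then its first polygon is deep.
\end{lem}

\begin{proof}
Let the chain run from $v$ to $v'$, with first polygon $P$. If $P$ is not deep, then $N_P(x)\cup N_P(y)$ lies in an arc of length at most $21$. The sides met by the detour around $P$, if there is one, lie in the same arc. By Lemma~\ref{lem:outside}.\eqref{o:near}, $N_P(v)\cup N_P(v')$ lies in an arc of length at most $23$. But by Lemma~\ref{lem:chain}.\eqref{c:shadow}, this union contains two sides at distance at least $48$.
\end{proof}

\begin{lem}\label{lem:transverse}
If a deep polygon has index $i$, then $|a_i|\le R$.
\end{lem}

\begin{proof}
Let $P$ be deep. By Lemma~\ref{lem:outside}.\eqref{o:through} there is a detour around $P$, between sides $s$ and $t$ at distance at least $20$ and at most $50$. Choose a vertex $w$ of nonzero type at the middle of the detour, or next to the middle. We can arrange that the sides at $w$ are at distance at least $9$ from $s$ and $t$, and that one of them is within distance $26$ of every side met by the detour.

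Let $\omega$ be a local wall cutting the corner of $P$ at $w$. Let $\bar w$ be the vertex of the local wall paired with $\omega$ in $P$. The sides at $\bar w$ are at distance at least $22$ from every side met by the detour. We claim that the global wall $W$ containing $\omega$ crosses $\gamma$ exactly once.

Suppose $W$ has a member at a vertex $v\ne w$. Consider the chain from $w$ to $v$ given by Lemma~\ref{lem:embedded}, and let $P'$ be its first polygon.
\begin{itemize}
\item If $P'=P$, then the chain begins $w,P,\bar w$. So $N_P(v)$ contains a side at $\bar w$. In particular, $v$ is not on the detour.
\item If $P'\ne P$, then we can prepend $\bar w,P$ to the chain. So $N_P(v)$ contains a side at $w$. Moreover $N_w(v)$ is the corner of $P'$, by Lemma~\ref{lem:chain}.\eqref{c:first}. Since $P$ is convex, $v$ is not in $P$.
\end{itemize}
In either case $v$ is not on the detour, and $N_P(v)$ contains a side at distance at least $9$ from both $s$ and $t$. On the other hand, by Lemma~\ref{lem:outside}.\eqref{o:near}, a vertex $u$ visited outside the detour has $N_P(u)$ within distance $2$ of $\{s,t\}$. Therefore $\gamma$ does not visit $v$. For the same reason, $\gamma$ visits $w$ only during the detour. It turns through the corner of $P$ at that visit, and the claim follows.

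Thus $W$ separates $1$ from $h$. As $\omega$ varies, these global walls have measure $|a_i|$ by Lemma~\ref{lem:measure}. Hence $|a_i|\le|h|_H\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Erase loops from $\gamma$. This gives a path $e_0,v_1,\dots,v_D,e_D$ from $(1,0)$ to $(h,0)$, where the $v_t$ are distinct vertices of $\gamma$ and $D\le mR$. Write $h=s_1\cdots s_D$ as in \eqref{eq:syllables}.

Fix $t$, and consider the global walls crossing this path at $v_t$. They have measure $|s_t|$. Those with no member at any other $v_{t'}$ separate $1$ from $h$, so they have measure at most $R$. Now fix $t'\ne t$. By Lemma~\ref{lem:embedded}, those with a member at $v_{t'}$ all cut the corner at $v_t$ of one polygon. That polygon is deep by Lemma~\ref{lem:isdeep}, so they have measure at most $R$ by Lemma~\ref{lem:transverse}. Altogether,
\[
|s_t|\le DR\le mR^2.
\]
The wall structure on each $A_k$ is proper, so there are only finitely many possibilities for $h$.

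Finally, let $g\in G$ be nontrivial. The edges $(1,0)$ and $(g,0)$ meet at the vertex $A_0$. So the global walls contribute the doubled length of $g$ to $|g|_H$, and the hyperplanes of $Y$ contribute $2$. The remaining assertions are Lemmas~\ref{lem:embeds} and~\ref{lem:measure}.
\end{proof}

\section{The simple group}\label{sec:simple}

This section and the next prove the following.

\begin{thm}\label{thm:simple}
Let $H$ be an infinite, finitely generated, perfect group with a proper wall structure. Then $H$ embeds in a finitely generated simple group $S$ with a proper wall structure, such that $|h|_S=2|h|$ for $h\in H$. If the structure on $H$ is discrete, then so is the structure on $S$.
\end{thm}

\subsection{Almost automorphisms}
Take an alphabet with one letter $[g]$ for each $g\in H$, and let $H^*$ be the set of finite words in it. Take seven \emph{roots} $o_1,\dots,o_7$, and let
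\[
\Omega=\{o_iw:\ 1\le i\le7,\ w\in H^*\}.
\]
We regard $\Omega$ as the vertex set of a forest, in which the children of $u$ are the words $u[g]$. The \emph{cone} at $u$ is $uH^*$.

\begin{defn}[The group $V_H$]
Let $V_H$ be the set of permutations $f$ of $\Omega$ for which there are elements $k_u=k_u(f)\in H$, trivial for all but finitely many $u\in\Omega$, such that
\begin{equation}\label{eq:almost}
f(u[g])=f(u)[k_ug]\qquad\text{for all but finitely many }(u,g)\in\Omega\times H.
\end{equation}
\end{defn}

Since $H$ is infinite, $f$ determines the $k_u$. The set $V_H$ is a group, and
\[
k_u(ff')=k_{f'(u)}(f)\,k_u(f').
\]

A pair $(u,g)$ is \emph{good} for $f$ if $f(u[g]w)=f(u)[k_ug]w$ for every $w\in H^*$, and is \emph{bad} otherwise. Let $T(f)$ consist of the roots and the words $u[g]$ with $(u,g)$ bad.

\begin{lem}\label{lem:diagram}
The set $T(f)$ is finite, is closed under taking prefixes, and contains each $u$ with $k_u\ne1$. We have $f(T(f))=T(f^{-1})$. Moreover, $f$ is determined by $T(f)$ and the values of $f(u)$ and $k_u$ for $u\in T(f)$. In particular, $V_H$ is countable.
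\end{lem}

\begin{proof}
If $(u,g)$ is bad, then the cone at $u[g]$ contains either a word $u'[g']$ at which \eqref{eq:almost} fails, or a word $u'$ with $k_{u'}\ne1$. So $T(f)$ is finite. If $(u,g)$ is good, then each $u'$ in the cone at $u[g]$ has $k_{u'}=1$, and each pair $(u',g')$ is good. This gives the other two assertions about $T(f)$.

If $(u,g)$ is good for $f$, then $(f(u),k_ug)$ is good for $f^{-1}$. So $f$ maps the complement of $T(f)$ into the complement of $T(f^{-1})$, and onto it by symmetry. Finally, each word outside $T(f)$ has the form $u[g]w$, where $u\in T(f)$ and $(u,g)$ is good.
\end{proof}

We use two kinds of elements of $V_H$. For $u\in\Omega$, let $H_u\cong H$ be the subgroup in which $k\in H$ sends $u[g]w$ to $u[kg]w$ and fixes all other words. If $u,v$ have disjoint cones, let $\tau_{u,v}$ be the \emph{swap} that exchanges $uw$ and $vw$ for each $w$ and fixes all other words.

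We say that $f$ \emph{carries} $u$ to $v$ if $f(uw)=vw$ for all $w$. Then $fH_uf^{-1}=H_v$. If $f$ also carries $u'$ to $v'$, and $u,u'$ have disjoint cones, then $f\tau_{u,u'}f^{-1}=\tau_{v,v'}$.

\subsection{Finite generation}
Let $\Sigma\le V_H$ be generated by $H_{o_1}$, the swaps $\tau_{o_i,o_j}$, and the swap $\tau_{o_1[1],o_2}$. This group is finitely generated.

\begin{lem}\label{lem:transitive}
Let $u_1,\dots,u_n$ have pairwise disjoint cones, where $n\le6$. Then some element of $\Sigma$ carries $u_a$ to $o_a$ for each $a$.
\end{lem}

\begin{proof}
Conjugating by permutations of the roots shows that $\Sigma$ contains $H_{o_i}$ and $\tau_{o_i[1],o_j}$ for $i\ne j$. Conjugating further by $H_{o_i}$ shows that it contains every $\tau_{o_i[g],o_j}$ with $i\ne j$.

We induct on the total length of the $u_a$. If all of them are roots, we permute the roots. Otherwise, some $u_a$ has the form $o_i[g]w$. Choose a root $o_j$ whose cone contains none of $u_1,\dots,u_n$. No $u_b$ equals $o_i$, since the cones are disjoint. So $\tau_{o_i[g],o_j}$ carries each $u_b$ either to itself or to a shorter word, and it shortens $u_a$.
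\end{proof}

\begin{construction}\label{const:S}
Let $Q\cong\Alt(5)$ be the subgroup of $\Sigma$ that permutes the cones at $o_1,\dots,o_5$ by even products of swaps. Let $S$ be the normal closure of $H_{o_1}$ and $Q$ in $\Sigma$.
\end{construction}

\begin{lem}\label{lem:fg}
$S$ is finitely generated. Every $\Sigma$-conjugate of $H_{o_1}$ or $Q$ is also an $S$-conjugate.
\end{lem}

\begin{proof}
If $u,v,v'$ have pairwise disjoint cones, then $\tau_{u,v}\tau_{u,v'}$ is conjugate into $Q$ by Lemma~\ref{lem:transitive}. Hence all the swaps in the generating set of $\Sigma$ have the same image in $\Sigma/S$. So $\Sigma=S\cup S\tau_{o_6,o_7}$, and $S$ has index at most $2$. The second assertion holds because $\tau_{o_6,o_7}$ centralizes $H_{o_1}$ and $Q$.
\end{proof}

\subsection{Simplicity}
We use Higman's commutator argument \cite{Higman}.

\begin{prop}\label{prop:simple}
$S$ is simple.
\end{prop}

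\begin{proof}
Let $N\trianglelefteq S$ contain a nontrivial element $f$, and choose $u$ with $f(u)\ne u$. For all but finitely many $g$, the element $f$ maps the cone at $u[g]$ onto the cone at $f(u)[k_ug]$, and these two cones are disjoint. Thus there is a cone $C$ with $f(C)\cap C=\emptyset$.

Let $a,b\in S$ be supported in $C$. Then $fa^{-1}f^{-1}$ commutes with $a$ and $b$, so
\[
[a,b]=[\,afa^{-1}f^{-1},\,b\,]\in N.
\]
Hence $N$ contains every perfect subgroup of $S$ supported in $C$. By Lemma~\ref{lem:transitive}, these include a $\Sigma$-conjugate of $H_{o_1}$ and a $\Sigma$-conjugate of $Q$. By Lemma~\ref{lem:fg}, $N$ contains all their $\Sigma$-conjugates, so $N=S$.
\end{proof}

\section{Cubulating the simple group}\label{sec:cubulating}

We now construct a proper wall structure on all of $V_H$. Each wall records the restriction of a permutation to the cones below a halfspace of letters.

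Let $(\W,\mu)$ be the wall structure on $H$. Let $\Y_0$ be the space of pairs $y=(\omega,\h_y)$, where $\omega\in\W$ and $\h_y\subseteq H$ is one of the two parts of its wall. Give $\Y_0$ the measure pulled back from $\W$, again denoted by $\mu$. Then
\begin{equation}\label{eq:half}
\mu\{y\in\Y_0:\ 1\notin\h_y,\ g\in\h_y\}=|g|.
\end{equation}
Let $\Y=\Y_0\sqcup\{*\}$, where $*$ is an $H$-fixed point of measure $1$ and $\h_*=H$. Put
\[
B=\{y\in\Y_0:\ 1\notin\h_y\}\cup\{*\}.
\]

\begin{construction}\label{const:triples}
Consider triples $(u,y,\varphi)$, where $u\in\Omega$, $y\in\Y$, and $\varphi:\h_y\times H^*\to\Omega$ is a map. The group $V_H$ acts on them by
\[
f\cdot(u,y,\varphi)=(f(u),\,k_uy,\,\varphi'),\qquad \varphi'(k_ug,w)=f(\varphi(g,w)).
\]
A triple is \emph{standard} if $y\in B$ and $\varphi(g,w)=u[g]w$ for all $g\in\h_y$ and $w\in H^*$. Let $\B$ be the set of standard triples, and let $\ZZ=V_H\B$.

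The set $\ZZ$ is the union of the countably many translates $f\B$. Each of these projects bijectively to a Borel subset of $\Omega\times\Y$, and any two of them overlap over a Borel set. Pulling back the product of the counting measure and $\mu$ therefore makes $\ZZ$ a $\sigma$-finite standard measure space $(\ZZ,\nu)$. The action preserves $\nu$, because $(u,y)\mapsto(f(u),k_uy)$ preserves the measure on $\Omega\times\Y$.

To each $z\in\ZZ$ we assign the wall of $V_H$ that has $\{f:z\in f\B\}$ as one of its parts.
\end{construction}

\begin{prop}\label{prop:VH}
Construction~\ref{const:triples} is a proper wall structure on $V_H$, and is discrete if the structure on $H$ is. An element $h\in H_{o_1}$ has length $2|h|$.
\end{prop}

\begin{proof}
The assignment of walls is equivariant, and the statement about discreteness is immediate. The length of $f$ is
\[
\nu(\B\,\triangle\,f\B)=\beta(f)+\beta(f^{-1}),\qquad\text{where}\quad\beta(f)=\nu\{z\in\B:\ fz\notin\B\}.
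\]

We compute $\beta(f)$. For $u\in\Omega$, let
\[
E_u=\{g\in H:\ (u,g)\text{ is bad for }f\},\qquad F_u=E_u\cup\{k_u^{-1}\}.
\]
Let $z$ be the standard triple over $(u,y)$, where $y\in B$. Then $fz$ is standard exactly when $k_uy\in B$ and $\h_y\cap E_u=\emptyset$. For $y\ne*$, the first condition says that $k_u^{-1}\notin\h_y$. Therefore
\[
\beta(f)=\#\{u:\ E_u\ne\emptyset\}+\sum_{u\in\Omega}\mu\{y\in\Y_0:\ 1\notin\h_y,\ \h_y\cap F_u\ne\emptyset\}.
\]
By \eqref{eq:half}, the summand at $u$ lies between $\max_{g\in F_u}|g|$ and $\sum_{g\in F_u}|g|$. By Lemma~\ref{lem:diagram}, each $F_u$ is finite, and $E_u=\emptyset$ and $k_u=1$ when $u\notin T(f)$. So $\beta(f)$ is finite, and we have a wall structure.

Suppose $\beta(f)\le R$. Every proper prefix $u$ of a word in $T(f)$ has $E_u\ne\emptyset$. So each word in $T(f)$ has at most $R$ letters after its root. Each of these letters $[g]$ has $|g|\le R$, and each $k_u$ has $|k_u|\le R$. Since the structure on $H$ is proper, $T(f)$ lies in a finite set that depends only on $R$, and there are finitely many possibilities for the $k_u$. If also $\beta(f^{-1})\le R$, then $f(T(f))=T(f^{-1})$ lies in the same finite set. By Lemma~\ref{lem:diagram}, there are finitely many such $f$.

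Finally, an element $h\in H_{o_1}$ has no bad pairs. It has $k_{o_1}=h$, and $k_u=1$ for all other $u$. So $\beta(h)=\beta(h^{-1})=|h|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The group $S$ contains $H_{o_1}\cong H$. It is finitely generated by Lemma~\ref{lem:fg} and simple by Proposition~\ref{prop:simple}. Restrict the wall structure of Proposition~\ref{prop:VH} to $S$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:intro}]
Apply Theorem~\ref{thm:perfect} and then Theorem~\ref{thm:simple}. This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:intro} follows by Proposition~\ref{prop:dictionary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Let $G_1,G_2,\dots$ be countable groups with proper wall structures. After adding the walls that cut off a single element, we may assume that nontrivial elements have length at least $1$. Pull back $n$ copies of the structure on $G_n$ to $\bigoplus_nG_n$, and take the disjoint union over $n$. The resulting length $\sum_nn|g_n|$ is proper, and discreteness is preserved. So Theorem~\ref{thm:main} embeds all the $G_n$ in one simple group.

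There are countably many finitely presented groups, and a group acting properly and cocompactly on a CAT(0) cube complex is finitely presented. This proves the first two statements. For the third, apply Theorem~\ref{thm:intro} to one of Osajda's properly cubulated groups that are not exact \cite{Osajda}, and recall that exactness passes to subgroups.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:wp}]
Wall length on $G$ is at most a constant multiple of word length. So in Construction~\ref{const:H} we can choose the sequences $g_i$ and $a_i$ computably, with the $a_i$ of strictly increasing word length.

By Greendlinger's Lemma for free products \cite[Sec~V.9]{LS}, the normal form of a nontrivial element of $\nclose{r_1,r_2,\dots}$ contains more than $m/2$ consecutive complete syllables of a cyclic conjugate of some $r_i^{\pm1}$. We can detect such a subword, since its syllables outside $A_0$ determine $i$. Thus Dehn's algorithm solves the word problem in $H$.

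For $f,f'\in V_H$ we have $T(ff')\subseteq T(f')\cup f'^{-1}(T(f))$. So from a word in the generators of $\Sigma$ representing $f$, we can compute a finite set containing $T(f)$, and the values of $f(u)$ and $k_u$ on that set. By Lemma~\ref{lem:diagram}, these decide whether $f=1$.
\end{proof}

\end{document}
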